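\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Collapse and Fast Growth of Point Vortex Systems\\ for Open Sets of Masses}
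\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zbarsky conjectured that, under two generic conditions on the masses, every planar point vortex system exists globally and grows as $o(\sqrt t)$. We prove that the conjecture holds for $n$ vortices if and only if $n\le4$, and that all solutions are then bounded. For every $n\ge5$, finite time collapse occurs for an open set of masses. Global solutions still grow as $o(\sqrt t)$ when $n=5$, with no smaller exponent possible, and this bound fails for an open set of masses when $n=6$.
\end{abstract}

\section{Introduction}
We study $n$ point vortices in the complex plane, with nonzero real masses $m_1,\dots,m_n$ and distinct positions $z_j(t)$ satisfying
\[
\dot z_j=i\sum_{k\ne j}\frac{m_k}{\bar z_j-\bar z_k}.
\]
Two questions concern us:
\begin{enumerate}
\item Does collapse require an algebraic relation among the masses?
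\item Does growth at the self-similar rate $\sqrt t$ require one?
\end{enumerate}

For $S\subseteq[n]=\{1,\dots,n\}$, let $m_S$ be the total mass, $z_S$ the center of mass (when $m_S\neq0$) and $D_S$ the diameter of $S$. Set
\[
L_S=\sum_{j<k}m_jm_k,\qquad H_S=\sum_{j<k}m_jm_k\log|z_j-z_k|,
\]
\[
I_S=\sum_j m_j|z_j-z_S|^2=\frac1{m_S}\sum_{j<k}m_jm_k|z_j-z_k|^2,
\]
with all indices in $S$. We drop the subscript when $S=[n]$. The center of mass, the energy $H$ and the moment $I$ are conserved.

We first recall what is known. The three-vortex problem is integrable \cite{Aref}; see \cite{GS} for a recent treatment. Self-similar collapses of three or more vortices exist \cite{Aref,NS}, and collapse can persist in the presence of further vortices \cite{GP}. Dilation by $\lambda$ adds $L\log\lambda$ to the energy, so a self-similar collapse or expansion requires $L=0$. Hern\'andez-Gardu\~no and Lacomba \cite{HL} asked whether every total collapse requires $L=0$, and treated collapses satisfying a regularity assumption. The following two conditions, from \cite{Z}, exclude translating and self-similar motions of any collection of clusters.

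\begin{condition}[No Translation Condition]\label{NT}
We have $m_S\ne0$ for every nonempty $S\subseteq[n]$.
\end{condition}

\begin{condition}[No Spiral Condition]\label{NS}
For any $k\ge2$ disjoint nonempty sets $S_1,\dots,S_k\subseteq[n]$, we have $\sum_{i<j}m_{S_i}m_{S_j}\ne0$.
\end{condition}

These say that finitely many nonzero polynomials do not vanish, so they hold on an open dense set of masses. Under the first one, almost every solution is global \cite{MP}, and every solution satisfies
\begin{equation}\label{holder}
|z_j(t)-z_j(t')|\le C|t-t'|^{1/2}
\end{equation}
with $C$ depending only on the masses (\cite{DG}, \cite[Theorem 6]{Z}). Hence a solution can end at a finite time only in a \emph{collision}, by which we mean a maximal set of two or more vortices with the same limit. Zbarsky \cite[Theorem 11]{Z} proved global existence and growth $O(t^{1/2-\eps})$ when the negative masses are all much smaller in absolute value than the positive ones. He proposed the following extension.

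\begin{conjecture}[{\cite[Conjecture 4]{Z}}]\label{conj}
Under Conditions~\ref{NT} and~\ref{NS}, all solutions are global and have size $o(\sqrt t)$.
\end{conjecture}

We show that this is true exactly when $n\le4$, and we find the first $n$ at which each of its two assertions fails.

\begin{theorem}\label{main}
Under Conditions~\ref{NT} and~\ref{NS}:
\begin{enumerate}
\item Every collision involves at least five vortices. If $n\le4$, every solution is global and bounded (Theorems~\ref{thm:coll} and~\ref{thm:bounded}).
\item If $n=5$, every global solution is $o(\sqrt t)$ (Theorem~\ref{thm:littleo}).
\end{enumerate}
Each of the following holds on a nonempty open set of masses satisfying both conditions:
\begin{enumerate}
\setcounter{enumi}{2}
\item For any given $n\ge5$, some solution ends in a collision in finite time. For $n=5$ this is a total collapse with $L\ne0$ (Theorems~\ref{thm:five} and~\ref{thm:alln}).
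\item For $n=5$ and any given $\alpha<1/2$, some global solution has $D(t)/t^\alpha\to\infty$ (Theorem~\ref{thm:five}).
\item For $n=6$, some global solution has $\limsup_{t\to\infty}D(t)/\sqrt t>0$ (Theorem~\ref{thm:six}).
\end{enumerate}
\end{theorem}

At the end of \cite{Z} it is observed that the estimates there do not exclude a collapse on two scales, with energy flowing from one scale to the other. We construct such a motion. Three vortices form a small triangle, which acts as one vertex of a large triangle. The small triangle repeatedly travels along a homoclinic loop. The strain of the large triangle leaves two possible orientations for each passage, and they transfer energy in opposite directions. We choose the favorable one every time.

This is a form of Arnold diffusion \cite{Arnold}, and the general ideas behind it are well known. We use Melnikov's integral \cite{Mel} and an elementary version of the separatrix map (see \cite{Tre}). Gaining energy from a slow forcing by selecting among chaotic motions goes back to Mather; see \cite{BT,GT}, and \cite{Bol}, where a logarithmic loss like ours appears. Here the forcing is itself part of the system, and both scales degenerate, so we prove what we need directly.

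\subsection{The Poisson bracket and notation}
Constants $C$, and those implicit in $O$ and $\asymp$, may depend on the masses unless we say otherwise. If $z(t)$ is a solution, so are $\lambda z(t/\lambda^2)$ and $\bar z(-t)$.

We write $\{f,g\}$ for the derivative of $f$ along the flow $m_j\dot z_j=2i\,\partial g/\partial\bar z_j$. Thus $\dot f=\{f,H\}$, and $I_S$ generates rotation of $S$ about $z_S$ with angular velocity $2$. If $[n]$ is divided into clusters of nonzero mass, the bracket is the sum of the bracket of their centers of mass and the brackets of their internal variables.

Once coordinates have been specified, $f=\cO(g)$ means that $f$ and each of its derivatives in those coordinates are $O(g)$.

\section{Two triangles}\label{sec:tri}

\subsection{The large triangle}\label{sec:large}
Take vortices $Z_1,Z_2,Z_3$ whose masses $M_1,M_2,M_3$ satisfy Condition~\ref{NT}. Denote their $L,H,I$ by $L_0,H_0,I_0$, and assume $L_0\neq0$. With $R=Z_2-Z_1$ and $\xi=(Z_3-Z_1)/R$, we have
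\begin{align*}
H_0&=L_0\log|R|+g(\xi),& g&=M_1M_3\log|\xi|+M_2M_3\log|1-\xi|,\\
I_0&=|R|^2\iota(\xi),& \iota&=\frac{M_1M_2+M_1M_3|\xi|^2+M_2M_3|1-\xi|^2}{M_1+M_2+M_3}.
\end{align*}
By symmetry, $|R|^2\dot\xi$ is a function of $\xi$. Let $\Gamma=\{\iota=0\}$.

\begin{lemma}\label{lem:circle}
If $\Gamma$ is nonempty, it is an invariant circle avoiding $0$ and $1$. On it, $d\iota\ne0$ and $|R|^2|\dot\xi|\ge|L_0|/C$. The constant $C$ is locally bounded on the set of masses satisfying Condition~\ref{NT}.
\end{lemma}
\begin{proof}
By Condition~\ref{NT}, the coefficient of $|\xi|^2$ in $\iota$, the values $\iota(0)$ and $\iota(1)$, and the critical value $M_1M_2/(M_1+M_2)$ are all nonzero. Invariance follows from conservation of $I_0$. Put the center of mass at $0$ and write $Z_j=Rw_j(\xi)$ with $w_j$ affine. The equations of motion give
\[
iL_0=\sum M_j\bar Z_j\dot Z_j=\bar R\dot R\,\iota(\xi)+|R|^2\dot\xi\sum M_j\bar w_jw_j',
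\]
and the first term on the right vanishes on $\Gamma$.
\end{proof}

We measure the size of the triangle by $b=e^{H_0/L_0}$. On $\Gamma$ the motion is periodic up to rotation, with period $\mathcal Tb^2$ for some constant $\mathcal T$. We write $\oint$ for an integral over one period. Set
\[
A_j=\sum_{k\ne j}\frac{M_k}{(Z_j-Z_k)^2},\qquad B_j=\{A_j,H_0\},\qquad G=\{|A_1|,H_0\}=\frac{\re(B_1\bar A_1)}{|A_1|}.
\]
The number $A_j$ describes the strain at $Z_j$.

\begin{lemma}\label{lem:large}
For masses near $(\frac32,\frac32,-\frac34)$ with $L_0\ne0$, the set $\Gamma$ is nonempty and $A_1\ne0$ on it. As the masses tend to that point,
\[
|L_0|\oint|R|^{-4}dt\Big/\oint|G|\,dt\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
In this proof constants are independent of the masses. At the limiting masses $L_0=0$, the circle is $\xi=\frac12+\frac{\sqrt3}2e^{i\phi}$, and on it $g=-\frac9{16}\log(1-\frac34\cos^2\phi)$. The zeros $\pm1/\sqrt2$ of $R^2A_1=M_2+M_3\xi^{-2}$ are not on this circle. Hence $|A_1|\asymp|R|^{-2}$ on $\Gamma$ for nearby masses.

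Along an orbit, $|R|^{-2}=b^{-2}e^{2g/L_0}$. Let $\varrho$ be its maximum, and parametrize $\Gamma$ by the polar angle $\phi$ about its center. As the masses converge, $|R|^{-2}/\varrho\to0$ for all but four values of $\phi$. So $\oint|G|\,dt\ge\max|A_1|-\min|A_1|\ge\varrho/C$. On the other hand, Lemma~\ref{lem:circle} and dominated convergence give
\[
|L_0|\oint|R|^{-4}dt\le C\int_0^{2\pi}|R|^{-2}d\phi=o(\varrho).\qedhere
\]
\end{proof}

\subsection{The small triangle}\label{sec:small}
Now take vortices $z_1,z_2,z_3$ with masses near $(1,1,-\frac12)$ and center of mass $Z_1$. Denote their $L,H,I$ by $L_1,H_1,I_1$. Where $I_1>0$ we use the internal coordinates $(\zeta,\theta,\log a)$ given by
\[
u=z_1-z_2,\qquad \zeta=\frac{2z_3-z_1-z_2}{u},\qquad\theta=2\arg u\in\R,\qquad a=\sqrt{I_1}.
\]
Then $a^2\dot\zeta$ and $a^2\dot\theta$ depend only on $\zeta$, as does the conserved quantity $h=H_1-L_1\log a$. Define
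\[
Q_1=\sum_{j\le3}m_j(z_j-Z_1)^2,\qquad\omega_1=\frac{2L_1}{a^2},\qquad P=\{Q_1,h\}=\{Q_1,H_1\}-i\omega_1Q_1 .
\]
At a critical point of $h$ we have $P=0$, and the triangle rotates rigidly with $\dot\theta=\omega_1$.

\begin{lemma}\label{lem:small}
For masses near $(1,1,-\frac12)$, the equation for $\zeta$ has a hyperbolic saddle $\zeta_*$, which is a nondegenerate critical point of $h$, and a homoclinic loop to $\zeta_*$ whose closure lies in $\{I_1>0,\ \zeta\ne\pm1\}$. The integrals along the loop
\[
\cM=a^{-2}\left|\int_{-\infty}^\infty P\,dt\right|,\qquad\cN=a^{-2}\int_{-\infty}^\infty|P|\,dt
\]
lie between two positive constants independent of the masses.
\end{lemma}
\begin{proof}
First let the masses equal $(1,1,-\frac12)$, and put $w=\zeta^2$. Then $L_1=0$, and direct computation gives
\[
I_1=\tfrac12|u|^2\big(1-\tfrac13|w|\big),\qquad Q_1=\tfrac12u^2\big(1-\tfrac13w\big),\qquad h=\log2-\tfrac12\log|1-w|,
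\]
\[
|u|^2\dot\zeta=-\frac{2i\bar\zeta(3-|w|)}{1-\bar w},\qquad|u|^2\frac{\dot u}u=-\frac{2i\bar w}{1-\bar w}.
\]
So $\zeta_*=0$ is a hyperbolic saddle and a nondegenerate critical point. Consider the lobe $\re\zeta>0$ of the lemniscate $1-w=e^{i\psi}$, $0<\psi<2\pi$. On it $0<|w|\le2$, $2\re w=|w|^2$, and
\[
|u|^2\dot\psi=4|w|(3-|w|),\qquad|u|^2\dot\theta=2|w|^2 .
\]
Thus the lobe is a homoclinic orbit, along which $\theta$ increases by
\[
\Delta\theta=\int_0^{2\pi}\frac{|w|}{2(3-|w|)}\,d\psi\in(0,2\pi).
\]
Here $P=\dot Q_1$, and $Q_1=a^2e^{i\theta}$ at $\zeta=0$. Therefore $\cM=|e^{i\Delta\theta}-1|>0$.

For nearby masses the saddle persists, and it is a critical point of the first integral $h$. Its stable and unstable branches cross a short transversal to the old loop, on which $h$ is strictly monotone. They have the same value of $h$, so they coincide. The integrands decay exponentially at a uniform rate, so $\cM$ and $\cN$ are continuous in the masses.
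\end{proof}

From now on, whenever this triangle is used, we assume $L_1>0$. By the Morse lemma there are coordinates $(p,q)$ near $\zeta_*$ with $h-h(\zeta_*)=\pm pq$, in which the loop leaves along the positive $p$ axis and returns along the positive $q$ axis. Since $h$ is conserved, $a^2(\dot p,\dot q)=\Lambda\cdot(p,-q)$ with $\Lambda$ smooth and positive. Shrinking the chart, extend $\Lambda$ to a smooth positive function on a small compact neighborhood $U$ of the closed loop. In the time $ds=\Lambda(\zeta)a^{-2}dt$ we obtain
\begin{equation}\label{unpert}
\zeta'=F(\zeta),\qquad\theta'=\Omega(\zeta),\qquad\text{with }F=(p,-q)\text{ near }\zeta_*\text{ and }\Omega(\zeta_*)>0.
\end{equation}
By symmetry, $P=\Lambda(\zeta)e^{i\theta}\Pi(\zeta)$ with $\Pi$ smooth and $\Pi(\zeta_*)=0$. Thus $P\,dt=a^2e^{i\theta}\Pi\,ds$.

\section{Few vortices}
Condition~\ref{NT} is assumed throughout this section. With at most four vortices, the only cluster that can absorb energy is a pair, and the size of a pair is an adiabatic invariant. The energy balance for a tight pair and a formal use of averaging appear in \cite{HL}, and KAM theory was applied to tight pairs in \cite{Khanin}.

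\begin{lemma}\label{lem:shape}
Let $2\le|S|\le4$ and $L_S\ne0$. There is $c_0>0$ with the following property. Suppose that on a time interval $|I_S|\le c_0D_S^2$, and $|\log D_S|$ is sufficiently large compared with $1+|H_S|$. Then $|S|=4$, and all distances in $S$ are at least $c_0D_S$, except for that of one fixed pair. Calling this pair $\{1,2\}$ and its distance $c$, we have
\begin{equation}\label{pairenergy}
H_S=(L_S-m_1m_2)\log D_S+m_1m_2\log c+O(1),\qquad c/D_S\le e^{-|\log D_S|/C}.
\end{equation}
\end{lemma}
\begin{proof}
A configuration of diameter $1$ that occupies exactly two points has $I_S\ne0$, by Condition~\ref{NT}. By compactness, for small $c_0$ no distance is below $c_0D_S$ if $|S|\le3$, and at most one is if $|S|=4$. If none were, we would have $H_S=L_S\log D_S+O(1)$, which is impossible. This gives \eqref{pairenergy}. The pair cannot change, by continuity.
\end{proof}

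For four vortices, write $z_1-z_2=ce^{i\psi}$. Let $Z=(Z_1,Z_2,Z_3)$ be the triangle obtained by merging the pair at its center of mass, and $H_0$ its energy. We use the coordinates $(\log c,\psi,Z)$. The next lemma is standard one-frequency averaging (compare \cite{Nei}).

\begin{lemma}\label{lem:nf}
Fix $N$, and restrict the sides of $Z$ to a compact subset of $(0,\infty)$. For small $c$ there is a symplectic change of variables, $\cO(c^2)$-close to the identity, after which
\[
H=m_1m_2\log c+H_0(Z)+\bar W(c,Z)+\cO(c^N),\qquad \bar W=\cO(c^2).
\]
It commutes with translations and rotations, and preserves $I$ and the center of mass. In the new variables, $\frac d{dt}\log c=\cO(c^{N-2})$.
\end{lemma}
\begin{proof}
We start on a slightly larger domain. For $N=2$ the statement is Taylor's formula. Given a remainder $\cR=\cO(c^N)$, move its mean over $\psi$ into $\bar W$. Let $\chi=\cO(c^{N+2})$ be the mean zero solution of $(m_1+m_2)c^{-2}\partial_\psi\chi=\cR$, so that $\{m_1m_2\log c,\chi\}=-\cR$. The Hamiltonian vector field of $\chi$ is $\cO(c^N)$ in $(\log c,\psi)$ and $\cO(c^{N+2})$ in $Z$. Composing $H$ with its time one map therefore leaves a remainder $\cO(c^{N+2})$. The function $\chi$ is invariant under translations and rotations, which gives the assertions about symmetries.
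\end{proof}

\begin{theorem}\label{thm:coll}
For any $n$, a collision $S$ with $|S|\le4$ has $L_S=0$.
\end{theorem}
\begin{proof}
Suppose $L_S\ne0$, and let $T$ be the collision time. Constants may depend on the solution. The velocity field of the other vortices is uniformly Lipschitz near $S$. Hence $|\dot H_S|\le C$ and $|\dot I_S|\le CD_S^2$. In particular $H_S$ is bounded, and also $I_S\to0$.

Fix a small $\eta>0$. There are times $t_0$ arbitrarily close to $T$ with $D_S(t_0)=\max_{[t_0,T)}D_S=:d$. Let $t_1$ be the first later time with $D_S=\eta d$. On $[t_0,t_1]$ we have $|I_S|\le C(T-t_0)d^2$, so Lemma~\ref{lem:shape} applies when $t_0$ is close to $T$. Since $c$ is then arbitrarily small, \eqref{pairenergy} forces $L_S\ne m_1m_2$.

Rescale by $d$, and apply Lemma~\ref{lem:nf} to the four vortices of $S$. Their mutual interaction changes the new $\log c$ at rate $O_\eta((c/d)^{N-2}d^{-2})$ in the original time. This is $O_\eta(1)$ for large $N$, by \eqref{pairenergy}. Up to a common translation, the outside field changes $\log c$, $\psi$ and $Z/d$ at bounded rates, so it also contributes $O_\eta(1)$. Thus $c(t_1)/c(t_0)\to1$ as $t_0\to T$. Now \eqref{pairenergy} gives $|(L_S-m_1m_2)\log\eta|\le C$ with $C$ independent of $\eta$. This is false for small $\eta$.
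\end{proof}

We will use Moser's twist theorem \cite{Moser} in the following form. There is a finite $k$ such that any map of the annulus $(\R/2\pi\mathbb Z)\times[1,2]$ into the cylinder that is sufficiently $C^k$-close to $(\psi,J)\mapsto(\psi+J,J)$, and under which every essential simple closed curve meets its image, has an invariant curve $J=J(\psi)$.

\begin{theorem}\label{thm:bounded}
If $n\le4$ and Condition~\ref{NS} holds, every solution is global and bounded.
\end{theorem}
\begin{proof}
Global existence follows from Theorem~\ref{thm:coll}. Put the center of mass at $0$, and suppose that $D$ is unbounded. Lemma~\ref{lem:shape} applies whenever $D$ is large. So $n=4$ and $L_0\log D+m_1m_2\log c=O(1)$, where $L_0=L-m_1m_2\ne0$ by Condition~\ref{NS}. There is therefore a sequence of time intervals with $\min D\to\infty$, on each of which the range of $\log c$ has length $4$ and $D$ varies by a bounded factor. We may assume that the pair is always the same.

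Rescale each piece so that $D\asymp1$, and choose $\eps$ so that $j=\log(c/\eps)$ ranges over $[-2,2]$. Along a subsequence, $\eps\to0$, $I\to0$, and $H-m_1m_2\log\eps$ tends to some $E$. In the notation of Section~\ref{sec:large}, $\Gamma$ is nonempty and $\xi$ approaches it. Apply Lemma~\ref{lem:nf}, keeping the same letters for the new variables. Reduce by rotations, taking $R>0$ and measuring $\psi$ relative to $R$.

We have $I=|R|^2\iota(\xi)+\frac{m_1m_2}{m_1+m_2}c^2$, with $d\iota\ne0$ on $\Gamma$, and $L_0\ne0$. By the implicit function theorem, the part of the level set of $(I,H)$ with $|j|\le3$ and $\xi$ near $\Gamma$ has coordinates $(\phi,\psi,j)$, where $\phi$ is the polar angle of $\xi$ about the center of $\Gamma$. Up to $\cO(\eps^N)$, both $\xi$ and $R$ are functions of $(\phi,j)$. These functions converge smoothly to the solution of $\xi\in\Gamma$, $L_0\log R=E-m_1m_2j-g(\xi)$. By Lemma~\ref{lem:circle} we may take $\phi$ as time, and then
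\[
\frac{dj}{d\phi}=\cO(\eps^{N-2}),\qquad\frac{d\psi}{d\phi}=\eps^{-2}f_\eps(\phi,j)+\cO(\eps^{N-2}).
\]
Since $\eps^2\dot\psi\to(m_1+m_2)e^{-2j}$, and $R^2\dot\phi$ tends to a nonvanishing function of $\phi$, the functions $f_\eps$ converge smoothly to $f(\phi)e^{-2jL/L_0}$ with $f$ nowhere zero. As $L\ne0$, the derivative of $\alpha_\eps(j)=\int_0^{2\pi}f_\eps\,d\phi$ is bounded away from zero.

Subtracting $\eps^{-2}\int_0^\phi f_\eps$ from $\psi$ shows that, for large $N$, the return map to $\phi=0$ differs from $(\psi+\eps^{-2}\alpha_\eps(j),j)$ in $C^k$ by an arbitrarily high power of $\eps$. Set $J=\eps^{-2}\alpha_\eps(j)-2\pi l$, with the integer $l$ chosen so that $1\le J\le2$ lies near $j=0$. In these variables the map tends to the standard twist in $C^k$.

The reduced symplectic form is a constant multiple of the differential of $\sum m_r\im(\bar z_r\,dz_r)$. It is an area form on the section, and the return map preserves the integral of this primitive over closed curves. So every essential simple closed curve meets its image. Moser's theorem now gives an invariant torus in $|j|\le1$ that separates $j=-\frac32$ from $j=\frac32$. Our solution crosses it, a contradiction.
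\end{proof}

\begin{theorem}\label{thm:littleo}
If $n=5$ and Condition~\ref{NS} holds, every solution on $[0,\infty)$ is $o(\sqrt t)$.
\end{theorem}
\begin{proof}
Otherwise $D(t_k)\ge\eta\sqrt{t_k}$ for some $\eta>0$ and $t_k\to\infty$. By \eqref{holder}, a subsequence of the solutions $z(t_kt)/\sqrt{t_k}$ converges uniformly on $[0,1]$. The limit occupies one point at $t=0$ and at least two at $t=1$. It never occupies five, because the rescaled energies $H-\frac L2\log t_k$ are unbounded.

Choose a time at which the limit occupies the most points, and partition $[5]$ according to which vortices coincide then. By maximality, the set of times with this partition is open in $[0,1]$. On it the centers of mass of the blocks solve the vortex equations with the merged masses: internal interactions cancel, and the others converge locally uniformly. At the left endpoint of a component of this set, two blocks meet. After time reversal this is a collision in a system of at most four vortices satisfying both conditions, contrary to Theorem~\ref{thm:coll}.
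\end{proof}

\section{One passage along the loop}
We now perturb \eqref{unpert} and add slow variables $y$ in a fixed Euclidean space. Write $x=(\zeta,\theta,y)$.

\begin{definition}
Given a small $\rho>0$, a \emph{$\lambda$-flat curve} is a smooth curve of the form $p=\rho$, $q=q(\theta)$, $y=y(\theta)$, where $\theta$ runs over a closed interval of length $3\pi$ and $|q|,|dq/d\theta|,|dy/d\theta|\le\lambda$. Its \emph{midpoint} is the point over the middle of the interval.
\end{definition}

\begin{lemma}\label{lem:step}
For every $K\ge1$ there is $C_0$ such that for every $\delta>0$ there are $\rho,\nu>0$ with the following property. Let $0<\mu<\nu$. On $U\times\R\times\{|y-y_*|\le\sqrt\mu\}$ consider a smooth system
\[
x'=(F(\zeta),\Omega(\zeta),0)+\mu f(x),\qquad\|f\|_{C^1}\le K,
\]
such that, for a complex constant $\alpha$ with $K^{-1}\le|\alpha|\le K$,
\[
dh(f)=\re\big(\alpha e^{i\theta}\Pi(\zeta)\big)+\cR,\qquad|\cR|+|\nabla_{\zeta,\theta}\cR|\le\nu .
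\]
Take a $C_0\mu$-flat curve with $y=y_*$ at its midpoint, and a sign $\sigma=\pm1$. Then the flow carries a closed subarc of the curve onto a $\frac12C_0\mu$-flat curve. Each of the connecting orbit segments has duration $2\log(1/\mu)+O_\rho(1)$ and satisfies $\int|\zeta-\zeta_*|\,ds=O_\rho(1)$ and
\begin{equation}\label{stepint}
\left|\int e^{i\theta}\Pi\,ds+i\sigma\cM\frac{\bar\alpha}{|\alpha|}\right|\le\delta,\qquad\int|\Pi|\,ds\le\cN+\delta .
\end{equation}
\end{lemma}

\begin{proof}
Here $C$ and $O$ depend only on $K$ and the unperturbed system, while $O_\rho$ may also depend on $\rho$ and $C_0$. We take $\rho$ small in terms of $C_0$ and $\delta$, and then $\nu$ small. It suffices to treat small $\delta$ and to prove \eqref{stepint} with $C\delta$ in place of $\delta$. Enlarging $K$, we assume that the bound on $f$ also holds in the chart. Subtracting a constant from $h$, and changing the signs of $h,\alpha,\sigma$ if needed, we assume $h=pq$ there.

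\emph{Along the loop.} Let $(\zeta_0(s),\theta_0(s))$ be the homoclinic solution with $(p,q,\theta)=(\rho,0,0)$ at $s=0$. It arrives at $(p,q)=(0,\rho)$ at some time $s_\rho$. The number $\cM_\rho=\int_\R e^{i\theta_0}\Pi(\zeta_0)\,ds$ has modulus $\cM$, and the times outside $[0,s_\rho]$ contribute $O(\rho)$ to it.

Let $x(s,\varphi)$ be the solution starting on the curve at $\theta=\varphi$, and let $V=\partial_\varphi x$. On $[0,s_\rho]$, Gronwall's inequality gives
\[
x=(\zeta_0,\varphi+\theta_0,y_*)+O_\rho(\mu),\qquad V=(0,1,0)+O_\rho(\mu).
\]
Integrate $h'=\mu\,dh(f)$ from the initial value $\rho q(\varphi)$, and divide by the final value $q=\rho+O_\rho(\mu)$. We find that at time $s_\rho$
\[
p=\frac\mu\rho\Big(\re\big(\alpha e^{i\varphi}\cM_\rho\big)+O\big((1+C_0)\rho\big)+O_\rho(\nu)\Big),
\]
with the errors bounded in $C^1$ as functions of $\varphi$.

Choose $\varphi_*$, at distance at least $\pi/2$ from the ends of the interval, so that $e^{i\varphi_*}\cM_\rho=-i\sigma\cM\bar\alpha/|\alpha|$. This is a simple zero of the main term. Let $J=[\varphi_*-\delta,\varphi_*+\delta]$. For small $\rho$, at time $s_\rho$ we have $|V_p|\ge100K\mu$ throughout $J$, and at the two ends of $J$ the values of $p$ have opposite signs and modulus at least $2K\mu$.

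\emph{Past the saddle.} Restart the clock at $s_\rho$, and follow each orbit until the first time $\mathfrak s(\varphi)$ at which $|p|=\rho$. Until then
\begin{equation}\label{local}
|p'-p|\le K\mu,\qquad|q'+q|\le K\mu,
\end{equation}
so $|q|\le2\rho e^{-s}+K\mu$, and the exit is transversal. Put $S=2\log(1/\mu)$ and $S_1=S+6\pi/\Omega(\zeta_*)$. We only consider $s\le S_1+1$, so $y$ stays in its ball.

The orbits from the two ends of $J$ have $|p|\ge K\mu e^s$. They therefore exit on opposite sides before time $S$. The set of $\varphi\in J$ that exit at $p=+\rho$ before time $S_1+1$ is relatively open, and $\mathfrak s$ is smooth on it. One of its components contains an end of $J$. This component is not all of $J$, and by transversality $\mathfrak s\to S_1+1$ at its other end. Hence it contains a closed interval $J'$ with $\mathfrak s(J')=[S,S_1]$.

For $\varphi\in J'$, integrating \eqref{local} backward gives $|p|\le\rho e^{s-\mathfrak s}+K\mu$. So $\int_0^{\mathfrak s}(|p|+|q|)\,ds=O(\rho)$. Together with the first part of the proof, this gives the stated duration and all three integral estimates.

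\emph{The new curve.} The variational equations are
\[
|V_p'-V_p|,\ |V_q'+V_q|,\ |V_y'|\le K\mu|V|,\qquad|V_\theta'|\le C(|V_p|+|V_q|)+K\mu|V|.
\]
Make the bootstrap assumption $|V|\le3+C_1|V_p|$. Since $|V_p|\ge100K\mu$ initially, it implies $(\log|V_p|)'\ge0.9$, and so $\int_0^s|V_p|\le2|V_p(s)|$. It follows that, for small $\mu$,
\[
|V_q|+|V_y|\le O_\rho(\mu)+2K\mu(3s+2C_1|V_p|),\qquad|V_\theta|\le2+C|V_p|,
\]
with $C$ independent of $C_1$. Taking $C_1=C+3$ closes the bootstrap. At the exit time, $|V_p|\ge\mu e^{0.9S}=\mu^{-0.8}$, and therefore
\[
|V_q|+|V_y|\le C\mu|V_p|,\qquad|V_\theta|\le C|V_p|,\qquad|q|\le2K\mu .
\]
Since $d\mathfrak s/d\varphi=-V_p/p'\ne0$, we can parametrize the exit points by $\mathfrak s\in[S,S_1]$. The tangent vector is $x'-p'V/V_p$. Its $\theta$ component is $\Omega(\zeta_*)+O(\rho)\ge\frac12\Omega(\zeta_*)$, and its $q$ and $y$ components are $O(\mu)$. So the exit points contain a $C_2\mu$-flat curve, with $C_2$ independent of $C_0$, $\delta$ and $\rho$. We take $C_0=2C_2$.
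\end{proof}

\section{Clusters}\label{sec:clusters}
Let $n=5$ or $6$. We take $(m_1,\dots,m_5)$ near
\[
m^*=\left(1,\,1,\,-\tfrac12,\,\tfrac32,\,-\tfrac34\right),
\]
and $m_6\ne0$ near $0$. The three clusters are the small triangle $\{1,2,3\}$, the pair $\{4,6\}$, and $\{5\}$. Their centers of mass form the large triangle $Z_1,Z_2,Z_3$, and we keep the notation of Section~\ref{sec:tri}. We assume $L_1>0$ and $L_0\ne0$. By Lemmas~\ref{lem:large} and~\ref{lem:small}, we may take the neighborhood so small that
\begin{equation}\label{dominance}
24\,\cN|L_0|\oint|R|^{-4}dt\le\cM\oint|G|\,dt .
\end{equation}
The masses are now fixed. For the pair we write
\[
z_4-z_6=ce^{i\vartheta/2},\quad L_2=m_4m_6,\quad H_2=L_2\log c,\quad Q_2=\frac{L_2}{M_2}c^2e^{i\vartheta},\quad\omega_2=\frac{2M_2}{c^2}>0 .
\]
When $n=5$, everything that refers to the pair is to be omitted. Set
\[
\eps_1=\frac ab=e^{-X},\qquad\eps_2=\frac cb=e^{-Y},\qquad\kappa=\frac{\eps_1^2}X .
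\]

\begin{definition}
Given a large constant $X_0$, a configuration with $\zeta\in U$ is \emph{admissible} if $X\ge X_0$, $Y\ge\frac57X$ and $\dist(\xi,\Gamma)\le e^{-X_0}$.
\end{definition}

We carry out the estimates in the larger region where $X\ge X_0-1$, $Y\ge\frac57X-1$, and $\xi$ lies in a fixed small neighborhood of $\Gamma$. The notation $o(\cdot)$ refers to $X_0\to\infty$, uniformly in this region. In particular $\eps_1^3+\eps_2^3=o(\kappa)$.

\subsection{The equations}
We use the coordinates $\zeta,\theta,\log a,\xi,\log R,\vartheta,\log c$. The brackets of the large triangle, the small triangle and the pair have coefficients $\cO(b^{-2})$, $\cO(a^{-2})$ and $\cO(c^{-2})$ respectively. Expand the logarithms between different clusters about the centers of mass. The first moment of each cluster vanishes, so
\[
H=H_0+H_1+H_2+W_1+W_2+W_{12},
\]
where
\begin{equation}\label{W}
W_j=-\tfrac12\re(A_jQ_j)+\cO(\eps_j^3),\qquad W_{12}=-\tfrac32\re\frac{Q_1Q_2}{R^4}+\cO\big(\eps_1^2\eps_2^2(\eps_1+\eps_2)\big).
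\end{equation}
Here $W_1$ does not depend on $(c,\vartheta)$, and $W_2$ does not depend on $(\zeta,\theta,a)$.

In place of $\log c$ we use the cluster energy of \cite[Lemma 9]{Z}, normalized as
\[
\ell=(H_2+W_2+W_{12})/L_2=\log c+\cO(\eps_2^2).
\]
It satisfies $L_2\dot\ell=\{W_2+W_{12},H_0+H_1+W_1\}$. Hence
\begin{equation}\label{paireq}
\dot\ell=\cO(\eps_2^2b^{-2}),\qquad\dot\vartheta=2M_2e^{-2\ell}+\cO(b^{-2}).
\end{equation}
If $v$ is any of $\zeta,\theta,\log a,\xi,\log R$, then
\begin{equation}\label{othereq}
\dot v=\{v,H_1\}+\{v,H_0+W_1\}+\cO(\eps_2^2b^{-2}),
\end{equation}
where the middle term is $\cO(b^{-2})$ and does not depend on $(\ell,\vartheta)$. Finally,
\begin{equation}\label{heq}
\dot h=\{h,W_1+W_{12}\}=\tfrac12\re(A_1P)+\cO\big((\eps_1+\eps_2^2)b^{-2}\big).
\end{equation}

Fix a reference configuration, mark its values with a star, and put
\[
\mu=\eps_{1*}^2,\qquad y=(\log a,\ \xi,\ \log R,\ \ell,\ \eps_{2*}^2\vartheta).
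\]
In the time $s$, the system satisfies the hypotheses of Lemma~\ref{lem:step}, with $K$ depending only on the masses. Indeed, a derivative in the last coordinate costs a factor $\eps_{2*}^{-2}$, but by \eqref{paireq} and \eqref{othereq} every term in the equations for $(\zeta,\theta,y)$ that depends on $\vartheta$ carries a factor $\eps_2^2$. By \eqref{heq} we may take $\alpha=\frac12b_*^2A_{1*}$, and then $|\cR|+|\nabla_{\zeta,\theta}\cR|=O(\eps_1+\eps_2^2)$.

We choose $C_0$ from Lemma~\ref{lem:step}, then $\delta$ small, then $\rho$, and finally $X_0$ large. A curve is called \emph{flat} if it is $C_0\mu$-flat with its own midpoint as the reference configuration. One application of Lemma~\ref{lem:step} is a \emph{step}. During a step $\eps_1$ and $\eps_2$ change by factors $1+o(1)$, so the new curve is again flat. In the original time, a step lasts $(1+o(1))\tau$, where
\[
\tau=4a^2X/\Lambda(\zeta_*).
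\]
Given a sequence of steps, a \emph{connecting orbit} is one that runs through all the chosen subarcs. Every point of the last curve lies on a connecting orbit. An infinite sequence of steps also has a connecting orbit, since the corresponding subarcs of the first curve are compact and nested.

\subsection{The exchange of energy}
We first remove the oscillating parts of the energies.

\begin{lemma}\label{lem:drift}
There are functions $\sfb=\log b+o(1)$ and $\sfc=\log c+o(1)$ of the configuration such that
\[
\dot\sfb=\frac{\re(iB_1P)}{2L_0\omega_1}+o(\kappa b^{-2}),\qquad\dot\sfc=-\frac{3\re(e^{i\vartheta}R^{-4}P)}{\omega_1+\omega_2}+o(\kappa b^{-2}).
\]
\end{lemma}
\begin{proof}
Write $\equiv$ for equality up to $O((\eps_1^3+\eps_2^3)b^{-2})$. By \eqref{W},
\begin{align*}
\dot H_0&=\{H_0,W_1+W_2+W_{12}\}\equiv\tfrac12\re(B_1Q_1+B_2Q_2),\\
\tfrac d{dt}(H_2+W_2)&\equiv\{W_2,H_0\}+\{H_2,W_{12}\}\equiv-\tfrac12\re(B_2Q_2)+\tfrac32\re\frac{i\omega_2Q_1Q_2}{R^4}.
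\end{align*}
Also $\dot Q_1=i\omega_1Q_1+P+O(\eps_1^2)$ and $\dot Q_2=i\omega_2Q_2+O(\eps_2^2)$. We have $B_j=O(b^{-4})$ and $\dot B_j=O(b^{-6})$, and the logarithmic derivatives of $R,\omega_1,\omega_2$ are $O(b^{-2})$. Define
\begin{align*}
L_0\sfb&=H_0-\frac12\re\left(\frac{B_1Q_1}{i\omega_1}+\frac{B_2Q_2}{i\omega_2}\right),\\
L_2\sfc&=H_2+W_2+\frac12\re\frac{B_2Q_2}{i\omega_2}-\frac{3\omega_2}{2(\omega_1+\omega_2)}\re\frac{Q_1Q_2}{R^4}.
\end{align*}
There is no small denominator, as $\omega_1,\omega_2>0$. On differentiating, only the terms containing $P$ survive modulo $\equiv$. Since $\omega_2Q_2=2L_2e^{i\vartheta}$, these are the stated terms.
\end{proof}

We now add up the steps over one period of the large triangle. In the next lemma $\Delta$ denotes the total change along a connecting orbit, and $b,\kappa,X,Y$ are evaluated at the initial midpoint.

\begin{lemma}\label{lem:round}
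Take a flat curve with admissible midpoint and a unit vector $e\in\R^2$. There is a finite sequence of steps, called a \emph{round}, whose connecting orbits have the following properties.
\begin{enumerate}
\item The elapsed time is $\asymp b^2$. Throughout it, $a,b,c$ change by factors $1+o(1)$ and $\dist(\xi,\Gamma)=o(1)$. Moreover $|\Delta\sfb|+|\Delta\sfc|\le C\kappa$.
\item If $e=(\pm1,0)$, then $\pm\Delta\sfb\ge\kappa/C$ and $|\Delta\sfc|\le\frac12|\Delta\sfb|$.
\item If $n=6$ and $X\ge\frac{11}{10}Y$, then $e\cdot(\Delta\sfb,\Delta\sfc)\ge\kappa/C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first a single step. By \eqref{stepint}, $\int P\,dt=a^2(-i\sigma\cM\bar A_1/|A_1|+O(\delta))$ and $\int|P|\,dt\le a^2(\cN+O(\delta))$. The errors in Lemma~\ref{lem:drift} integrate to $o(\kappa\tau b^{-2})=o(a^4b^{-4})$. So the changes over the step satisfy
\begin{equation}\label{onestep}
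\Delta\sfb=\frac{a^2}{\omega_1}\left(\frac{\sigma\cM G}{2L_0}+O(\delta b^{-4})\right),\qquad|\Delta\sfc|\le\frac{a^2}{\omega_1}\left(3\cN|R|^{-4}+O(\delta b^{-4})\right),
\end{equation}
with the right sides evaluated at the midpoint of the current curve. If $X\ge\frac{11}{10}Y-1$, then $\vartheta$ varies by only $O(X\eps_1^2/\eps_2^2)=o(1)$ over the curve and the step, and $\omega_2=o(\omega_1)$. In that case
\begin{equation}\label{onestepc}
\Delta\sfc=\frac{a^2}{\omega_1}\Big(\sigma\cM\re(e^{i\vartheta}E)+O(\delta b^{-4})\Big),\qquad E=\frac{3i\bar A_1}{R^4|A_1|}.
\end{equation}

The round consists of $\lceil\mathcal Tb^2/\tau\rceil$ steps, this number being computed at the initial midpoint. At each step we choose $\sigma$ so that $\sigma\Psi\ge0$ at the current midpoint, where
\[
\Psi=e_1\frac G{2L_0}+e_2\re(e^{i\vartheta}E).
\]
We check by continuity that the estimates remain valid. Suppose that $a,b,c$ are within a factor $1.1$ of their initial values, so that the elapsed time is $O(b^2)$. The variables $(\xi,\log R)$ solve the three-vortex equations with error $o(b^{-2})$. By Gronwall's inequality they stay within $o(1)$ of a solution on $\Gamma$, so $\log b$ changes by $o(1)$. By \eqref{paireq}, so does $\log c$. On every flat curve,
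\begin{equation}\label{energy}
H=L_0\log b+L_1\log a+L_2\log c+h(\zeta_*)+o(1).
\end{equation}
So $\log a$ also changes by $o(1)$, which improves the assumption.

Since $\tau=o(b^2)$, the sums of \eqref{onestep} are Riemann sums over one period. We have $a^2/(\omega_1\tau)\asymp\kappa b^2$, and both $\oint|G|\,dt$ and $\oint|R|^{-4}dt$ are positive constant multiples of $b^{-2}$. This proves the first assertion. If $e=(\pm1,0)$, we get
\begin{align*}
\pm\Delta\sfb&=\frac{a^2}{\omega_1\tau}\left(\frac{\cM}{2|L_0|}\oint|G|\,dt+O(\delta b^{-2})\right),\\
|\Delta\sfc|&\le\frac{a^2}{\omega_1\tau}\left(3\cN\oint|R|^{-4}dt+O(\delta b^{-2})\right).
\end{align*}
The second assertion follows from \eqref{dominance} for small $\delta$.

For the third, \eqref{onestep} and \eqref{onestepc} give
\[
e\cdot(\Delta\sfb,\Delta\sfc)=\frac{a^2}{\omega_1\tau}\left(\cM\int|\Psi|\,dt+O(\delta b^{-2})\right),
\]
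with the integral taken along the connecting orbit. The angle $\vartheta$ turns at a speed that is constant up to a factor $1+o(1)$. One turn takes time $o(b^2)$, during which $G$ and $E$ change by $o(b^{-4})$. The mean of $|r_1+r_2\cos\vartheta|$ over a turn is at least $\max(|r_1|,|r_2|/2)$. Hence
\[
\int|\Psi|\,dt\ge\max\left(\frac{|e_1|}{2|L_0|}\oint|G|\,dt,\ \frac{3|e_2|}2\oint|R|^{-4}dt\right)-o(b^{-2})\ge\frac{b^{-2}}C .
\]
Taking $\delta$ small finishes the proof.
\end{proof}

\section{Collisions and growth as fast as $t^{1/2}$}
We keep the masses of Section~\ref{sec:clusters}, and set
\[
\gamma=-L_0/L_1,\qquad\beta=-L_2/L_1 .
\]
At the base point $L_0=L_1=L_2=0$, and the Jacobian of $(L_1,L_2,L_0)$ in $(m_3,m_6,m_5)$ is triangular and invertible. So every open range of $\gamma$, or of $(\gamma,\beta)$ when $n=6$, is realized on a nonempty open set of the allowed masses. Conditions~\ref{NT} and~\ref{NS} hold on an open dense subset of it. The three theorems below therefore complete the proof of Theorem~\ref{main}.

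All three constructions start in the same way. Choose $a,b,c$ with $a=b^\gamma c^\beta$, $X\ge X_0+1$ and $Y\ge\frac57X$. We have
\[
I=|R|^2\iota(\xi)+a^2+\frac{L_2}{M_2}c^2,
\]
so we can choose $\xi$ near $\Gamma$ with $I=0$. Take $(p,q)=(\rho,0)$, and rotate the small triangle about $Z_1$ with everything else fixed. This traces out a flat curve, since $\partial_\theta\ell=O(\eps_1^2\eps_2^2)$. On connecting orbits from this curve, conservation of $I$ and \eqref{energy} give
\begin{equation}\label{constraints}
\dist(\xi,\Gamma)=O(\eps_1^2+\eps_2^2)\le e^{-X_0},\qquad\log a=\gamma\sfb+\beta\sfc+o(1).
\end{equation}
These errors do not accumulate. We can therefore continue with further rounds as long as the midpoints satisfy $X\ge X_0$ and $Y\ge\frac57X$.

\begin{theorem}\label{thm:five}
Let $n=5$, with masses sufficiently close to $m^*$, $L_1>0$ and $\gamma\notin\{0,1,2\}$. There is a solution in which the distances among $z_1,z_2,z_3$ are $\asymp D^\gamma$, all other distances are $\asymp D$, and the following holds.
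\begin{enumerate}
\item If $1<\gamma<2$, the five vortices collide at a finite time $T$, and as $t\to T^-$,
\[
D(t)\asymp\left(\frac{T-t}{|\log(T-t)|}\right)^{1/(4-2\gamma)}.
\]
\item Otherwise the solution exists for all $t\ge0$, and $D(t)\asymp(t/\log t)^{1/(4-2\gamma)}$ as $t\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{constraints}, $X=(1-\gamma)\sfb+o(1)$. Perform rounds with $e=(\operatorname{sgn}(1-\gamma),0)$. Along each connecting orbit, $(1-\gamma)\sfb$ increases from one round to the next. So all midpoints are admissible, and the process continues forever. Take a connecting orbit for the infinite sequence. On it $(1-\gamma)\sfb\to\infty$, since otherwise $\kappa$, and hence the increments, would be bounded below.

We have $D\asymp b$ and $a\asymp b^\gamma$. By Lemma~\ref{lem:round}, each round takes time
\[
\Delta t\asymp\frac{b^2}\kappa|\Delta\sfb|\asymp|\sfb|\,e^{(4-2\gamma)\sfb}\,|\Delta\sfb| .
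\]
The increments $\Delta\sfb$ are small, so we can compare the sum with an integral. If $1<\gamma<2$, the sum converges and $T-t\asymp b^{4-2\gamma}|\log b|$. Otherwise it diverges and $t\asymp b^{4-2\gamma}|\log b|$. Inverting these relations gives the result.
\end{proof}

\begin{theorem}\label{thm:alln}
Let $m_1,\dots,m_5$ be as in Theorem~\ref{thm:five} with $1<\gamma<2$, and add any masses $m_6,\dots,m_n$ such that Condition~\ref{NT} holds. Then some solution ends in a collision in finite time.
\end{theorem}
\begin{proof}
We use the five-vortex construction, with the extra vortices at distances $\asymp d$ from the first five and from each other. Here $d$ is a constant, large in terms of $X_0$. When $\log a=\gamma\log b+o(1)$ we have $b\le1$ and $\kappa b^{-2}\ge1$. Up to a common translation, the extra vortices add $\cO(d^{-2})$ to the equations for $\zeta,\theta,\log a,\xi,\log R$, and this is $o(\kappa b^{-2})$. Append the coordinates $(z_j-z_{[5]})/d$, $j\ge6$, to $y$. Their time derivatives are also $\cO(d^{-2})$. The energy $H_{[5]}$ changes at rate $O(d^{-2})$. So the hypotheses of Lemma~\ref{lem:step} still hold, and Lemmas~\ref{lem:drift} and~\ref{lem:round} hold with the same proofs.

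For each large integer $k$, start with $X=k$ and $I_{[5]}=0$. Perform rounds with $e=(1,0)$, which expand the five vortices, until the midpoint has $X\le X_0+1$. We check inductively that this is possible. While the elapsed time is at most $1$, the extra vortices and $z_{[5]}$ move by $O(1/d)$, and $H_{[5]}$ changes by $O(d^{-2})$. Also $|\dot I_{[5]}|\le Cb^2d^{-2}$, and $b$ is increasing up to a bounded factor, so $|I_{[5]}|\le Cb^2d^{-2}$. Thus $\dist(\xi,\Gamma)\le e^{-X_0}$ and $\log a=\gamma\sfb+o(1)$ persist. As in the previous proof, the elapsed time is then $O(b^{4-2\gamma}|\log b|)=o(1)$, which closes the induction.

The final configurations lie in a compact set of configurations of distinct points, independent of $k$. Let $z^*$ be a limit point. If the solution through $z^*$ existed backward for time $1$, then all distances in nearby solutions would be bounded below on that time interval. But the initial value of $D_{[5]}$ tends to $0$ as $k\to\infty$. So this solution breaks down in finite backward time, and $\bar z(-t)$ is the required solution.
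\end{proof}

For the last result we use the pair to store energy. The system shrinks until the small triangle can exchange energy with the pair, does so, and then expands to a much larger size than before.

\begin{theorem}\label{thm:six}
Let $n=6$, with masses as in Section~\ref{sec:clusters} and $(\gamma,\beta)$ sufficiently close to $(\frac32,\frac12)$. There is a solution on $[0,\infty)$ with $\limsup_{t\to\infty}D(t)/\sqrt t>0$.
\end{theorem}
\begin{proof}
Define
\[
\sfX=(1-\gamma)\sfb-\beta\sfc,\qquad\sfY=\sfb-\sfc,\qquad\Phi=(4-2\gamma)\sfb-2\beta\sfc .
\]
By \eqref{constraints}, these equal $X$, $Y$ and $\log(b^4/a^2)$ up to $o(1)$. So a round takes time $\asymp\kappa Xe^\Phi$. At $(\gamma,\beta)=(\frac32,\frac12)$ we have $\sfX=-\frac12(\sfb+\sfc)$ and $\Phi=\sfY$. For nearby $(\gamma,\beta)$, it follows that $\sfp=(\sfX,\sfY)$ is an invertible linear function of $(\sfb,\sfc)$, and that $\Phi$ increases linearly along the ray $\sfX=\frac54\sfY>0$. Moreover, by part 2 of Lemma~\ref{lem:round}, a round with $e=(\pm1,0)$ has
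\begin{equation}\label{signs}
\mp\Delta\sfX\asymp\pm\Delta\sfY\asymp\pm\Delta\Phi\asymp\kappa .
\end{equation}
We start near a point of the ray with $\sfX\ge X_0+20$, and repeat a cycle of three stages.

\emph{Stage 1: out along the ray.} Let $\sfp^*$ be a point of the ray with first coordinate at least $X_0+10$, within distance $3$ of the value of $\sfp$ at the current midpoint. Within distance $4$ of $\sfp^*$ we have $X\ge X_0$ and $\frac{11}{10}Y\le X\le\frac75Y$. So part 3 of Lemma~\ref{lem:round} applies there.

As long as the midpoint has $|\sfp-\sfp^*|>1$, perform a round with $e$ chosen so that $e\cdot(\Delta\sfb,\Delta\sfc)$ is a positive multiple of $(\sfp^*-\sfp)\cdot\Delta\sfp$. Since $\sfp$ varies by $o(1)$ over a flat curve and $|\Delta\sfp|\le C\kappa$, each round decreases $|\sfp-\sfp^*|$ by at least $\kappa/C$ on every connecting orbit. So the midpoint comes within distance $1$ of $\sfp^*$ after $O(1/\kappa)$ rounds, which take time $O(Xe^\Phi)$.

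Move $\sfp^*$ outward in unit increments, up to a point where $\sfX=X_1$ and $\Phi=\Phi_1$. The times sum geometrically to $O(X_1e^{\Phi_1})$. We choose $X_1$ so large that all earlier cycles together took time at most $e^{\Phi_1}$.

\emph{Stage 2: expansion.} Perform rounds with $e=(1,0)$ until the midpoint has $\sfX\le X_0+2$. By \eqref{signs}, $\sfX$ decreases and $\sfY$ increases, so the midpoints remain admissible. Let $\Phi_2$ be the final value of $\Phi$ on a connecting orbit. During this stage, \eqref{signs} gives
\[
\Phi\le\Phi_2+C-(\sfX-X_0)/C .
\]
Hence the duration of the stage is at most $C\sum\sfX e^\Phi|\Delta\sfX|\le CX_0e^{\Phi_2}$, and also $X_1e^{\Phi_1}\le CX_0e^{\Phi_2}$. At the end of the stage $D^2\asymp b^2\asymp e^{\Phi_2-2X_0}$. So the total time $t$ since the start of the construction satisfies
\begin{equation}\label{fast}
t\le CX_0e^{2X_0}D(t)^2,
\end{equation}
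with $C$ independent of the cycle.

\emph{Stage 3: contraction.} Perform rounds with $e=(-1,0)$ until the midpoint is within distance $1$ of the ray. Now $\sfX$ increases and $\sfY\ge\frac45\sfX$, so the midpoints are admissible. At the start of this stage, $\frac54\sfY-\sfX\ge X_1-X_0-C$. By \eqref{signs}, the stage therefore ends with $\sfX\ge X_0+20$ if $X_1$ was large enough. We can then begin the next cycle.

Take a connecting orbit for infinitely many cycles, with $X_1\to\infty$. The last round of Stage 2 takes time $\asymp e^{\Phi_2-2X_0}$, which tends to infinity. So the solution is global, and \eqref{fast} holds along a sequence $t\to\infty$.
\end{proof}

\section{Comments}
\begin{enumerate}
\item The threshold $\gamma=2$ and the exponents in Theorem~\ref{thm:five} are optimal for solutions with these two scales. Zbarsky's estimate \cite[Lemma 9]{Z} says that $|\dot H_0|\le Ca^2/b^4$, that is, $|\frac d{dt}\log b|\le Cb^{2\gamma-4}$. For $\gamma\ge2$ this excludes finite time collapse. For $1<\gamma<2$ it gives $D=O((T-t)^{1/(4-2\gamma)})$ at a collapse, and for $\gamma<1$ it gives $D=O(t^{1/(4-2\gamma)})$. Our solutions attain these bounds up to a logarithmic factor.

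\item The growth in Theorem~\ref{thm:six} is, up to a constant and along a sequence of times, the fastest allowed by \eqref{holder}. We have not proved the corresponding statement for $n\ge7$, since distant vortices would eventually be overtaken. For those $n$, Conjecture~\ref{conj} fails through Theorem~\ref{thm:alln}.

\item Our open sets of masses are small and not explicit. We chose $m^*$ because the Melnikov integral there can be read off from a single angle. We do not characterize all masses for which five vortices can collapse. For fixed masses satisfying Condition~\ref{NT}, the initial data that lead to collapse still have measure zero \cite{MP}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Aref} H.~Aref. Motion of three vortices. \emph{Phys. Fluids}, 22(3), 1979.

\bibitem{Arnold} V.~I. Arnold. Instability of dynamical systems with several degrees of freedom. \emph{Soviet Math. Dokl.}, 5:581--585, 1964.

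\bibitem{Bol} S.~V. Bolotin. Jumps of energy near a homoclinic set of a slowly time dependent Hamiltonian system. \emph{Regul. Chaotic Dyn.}, 24(6):682--703, 2019.

\bibitem{BT} S.~Bolotin and D.~Treschev. Unbounded growth of energy in nonautonomous Hamiltonian systems. \emph{Nonlinearity}, 12:365--388, 1999.

\bibitem{DG} M.~Donati and L.~Godard-Cadillac. H\"older regularity for collapses of point-vortices. arXiv:2111.14230.

\bibitem{GS} T.~Gallay and V.~\v Sver\'ak. The three-vortex system: Hopf fibration, symplectic reduction, and near-collisions. arXiv:2609.10847.

\bibitem{GT} V.~Gelfreich and D.~Turaev. Unbounded energy growth in Hamiltonian systems with a slowly varying parameter. \emph{Comm. Math. Phys.}, 283:769--794, 2008.

\bibitem{GP} F.~Grotto and U.~Pappalettera. Burst of point vortices and non-uniqueness of 2D Euler equations. \emph{Arch. Ration. Mech. Anal.}, 245:89--125, 2022.

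\bibitem{HL} A.~Hern\'andez-Gardu\~no and E.~A. Lacomba. Collisions of four point vortices in the plane. arXiv:math-ph/0609016.

\bibitem{Khanin} K.~M. Khanin. Quasi-periodic motions of vortex systems. \emph{Physica D}, 4(2):261--269, 1982.

\bibitem{MP} C.~Marchioro and M.~Pulvirenti. \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, chapter~4. Springer, New York, 1994.

\bibitem{Mel} V.~K. Melnikov. On the stability of the center for time-periodic perturbations. \emph{Trans. Moscow Math. Soc.}, 12, 1963.

\bibitem{Moser} J.~Moser. On invariant curves of area-preserving mappings of an annulus. \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II}, pages 1--20, 1962.

\bibitem{Nei} A.~I. Neishtadt. The separation of motions in systems with rapidly rotating phase. \emph{J. Appl. Math. Mech.}, 48(2):133--139, 1984.

\bibitem{NS} E.~Novikov and Y.~Sedov. Vortex collapse. \emph{Sov. Phys. JETP}, 50:297--301, 1979.

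\bibitem{Tre} D.~Treschev. Multidimensional symplectic separatrix maps. \emph{J. Nonlinear Sci.}, 12:27--58, 2002.

\bibitem{Z} S.~Zbarsky. Bounds on growth and impossibility of collapse for point vortex systems. arXiv:2402.07316.

\end{thebibliography}
\end{document}
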